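\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}
\usepackage[margin=1in]{geometry}

\def\leq{\leqslant}
\def\geq{\geqslant}
\newcommand{\ord}{\operatorname{ord}}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{cor}{Corollary}
\theoremstyle{definition}
\newtheorem{df}{Definition}
\newtheorem{rem}{Remark}

\begin{document}

\title[On four-sheeted germs of finite covers]{On the classification of four-sheeted germs of finite covers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A short proof is given of Kulikov's classification of four-sheeted germs of finite
morphisms of smooth surfaces. It rests on an identity for the critical values of a
quartic polynomial and uses neither braid monodromy nor presentations of fundamental
groups. Two misprints in the original list are corrected.
\end{abstract}

\maketitle
\setcounter{section}{-1}

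\section{Introduction}

Let $F:(U,o')\to (V,o)$ be a finite holomorphic map between germs of smooth complex
surfaces, a {\it germ of finite cover} for short. We write $z,w$ for coordinates in $U$
and $u,v$ for coordinates in $V$, and we specify $F$ by the pair of functions
$(u(z,w),v(z,w))$. The Jacobian $J=u_zv_w-u_wv_z$ defines the ramification divisor $R$.
The branch curve $B=F(R)$ carries its reduced structure. If $F$ has $d$ sheets, then
$\pi_1(V\setminus B)$ permutes them transitively, and its image $G_F\subset\mathbb S_d$
is the {\it monodromy group}.

Two germs are {\it equivalent} when suitable coordinates give them the same equations.
They are {\it deformation equivalent} when they are joined by a chain of families in
which the branch curve varies equisingularly (Definition \ref{def}).

For $d=3$ the classification can be found in \cite{KK} and \cite{K0}. For $d=4$ it is due
to Vik.\,S.~Kulikov \cite[Theorem 1]{K1}, and the purpose of this note is to give a short
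proof of his theorem. We keep his names for the germs and for the singularity types
$T(B)$. Writing $T[h]$ for the type of the curve $h(u,v)=0$, these are:
\begin{itemize}
\item $A_n=T[v^2-u^{n+1}]$ and $D_n=T[u(v^2-u^{n-2})]$;
\item $T_3(n,\beta)=T[v^3-u^{3n+\beta}]$ for $\beta=1,2$;
\item $T_{3,2k+n,2k}=T[v((v-u^k)^2-u^{2k+n+1})]$ for $n\geq0$, and
$T_{3,n-1,n}=T[v(v^2-u^n)]$;
\item $T_{4,2n_1,2n_2}=T[(v^2-u^{2n_1+1})(u^2-v^{2n_2+1})]$.
\end{itemize}
The Klein four group is denoted by $Kl_4$ and the dihedral group of order $8$ by
$\mathbb D_4$.

\begin{thm}\label{main}
Every four-sheeted germ of finite cover is equivalent to a germ from the list
\begin{itemize}
\item[$({\bf 1}_1)$] $F_{{\bf 1}_1}=(z,\ w^4)$, with $G_F=\mathbb Z_4$ and $T(B)=A_0$;
\item[$({\bf 2}_1)$] $F_{{\bf 2}_1}=(z^2,\ w^2)$, with $G_F=Kl_4$ and $T(B)=A_1$;
\item[$({\bf 3}_1)$] $F_{{\bf 3}_1,n}=(z,\ w^4-2z^nw^2)$, $n\geq1$, with
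$G_F=\mathbb D_4$ and $T(B)=A_{4n-1}$;
\item[$({\bf 3}_2)$] $F_{{\bf 3}_2,n}=(z^2,\ w^2-z^{2n+1})$, $n\geq1$, with
$G_F=\mathbb D_4$ and $T(B)=D_{2n+3}$;
\item[$({\bf 4}_1)$] $F_{{\bf 4}_1,n}=(z,\ w^4+z^nw^3)$, $n\geq1$, with
$G_F=\mathbb S_4$ and $T(B)=A_{8n-1}$,
\end{itemize}
or deformation equivalent to a germ from the list
\begin{itemize}
\item[$({\bf 4}_2)$] $F_{{\bf 4}_2,n,\beta}=(z,\ w^4+4z^{3n+\beta}w)$,\\
$n\geq0$, $\beta=1,2$, with $T(B)=T_3(4n+\beta,\beta)$;
\item[$({\bf 4}_3)$]
$F_{{\bf 4}_3,n,m}=(z,\ w^4-\frac83z^mw^3+2(z^{2m}-z^{2(m+n)+1})w^2)$,\\
$m\geq1$, $n\geq0$, with $T(B)=T_{3,8m+6n+2,8m}$;
\item[$({\bf 4}_4)$] $F_{{\bf 4}_4,n,m}=(z,\ w^4+12z^{m+n+1}w^3-2z^{2m+1}w^2)$,\\
$m,n\geq0$, with $T(B)=T_{3,8m+2n+4,8m+4}$;
\item[$({\bf 4}_5)$]
$F_{{\bf 4}_5,k,m}=(z,\ w^4-\frac83z^m(1+2z^k)w^3+2z^{2m}(1+4z^k+3z^{2k})w^2)$,\\
$m,k\geq1$, with $T(B)=T_{3,8m+6k-1,8m}$;
\item[$({\bf 4}_6)$]
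$F_{{\bf 4}_6,n,m}=(z,\ w^4-\frac43z^m(3+z^n)w^3+4z^{2m}(1+z^n)w^2)$,\\
$m,n\geq1$, with $T(B)=T_{3,8m+2n-1,8m}$;
\item[$({\bf 4}_7)$] $F_{{\bf 4}_7,m}=(z,\ w^4-\frac{16}3z^mw^3+6z^{2m}w^2)$,\\
$m\geq1$, with $T(B)=T_{3,8m-1,8m}$;
\item[$({\bf 4}_8)$] $F_{{\bf 4}_8,n_1,n_2}=(z^2+w^{2n_1+1},\ w^2+z^{2n_2+1})$,\\
$n_1,n_2\geq1$, with $T(B)=T_{4,2n_1,2n_2}$.
\end{itemize}
Throughout the second list $G_F=\mathbb S_4$. The deformation class of
$F_{{\bf 4}_2,0,1}$ is a single equivalence class.
\end{thm}

\begin{cor}
The monodromy groups that occur in degree four are $\mathbb Z_4$, $Kl_4$, $\mathbb D_4$
and $\mathbb S_4$; the alternating group does not occur.
\end{cor}

Theorem \ref{main} differs from the statement in the arXiv text of \cite{K1} in two
places (we have not consulted the journal version). That statement has $m\geq1$ in
$({\bf 4}_4)$, and $1+3z^n$ instead of $3+z^n$ in $({\bf 4}_6)$. Both changes are
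necessary, by Remark \ref{misprints}, and both agree with the computations in
\cite[Section 2]{K1}.

The proof in \cite{K1} reconstructs a germ from its branch curve and its monodromy. It
finds braid monodromies and Zariski--van Kampen presentations, enumerates homomorphisms
to $\mathbb S_4$ modulo loops of equisingular curves, and lifts deformations from the
curve to the cover. The equivalences then come from the rigidity of simple curve
singularities (see also \cite{K2}). We avoid all these steps by deforming the equations
of $F$ themselves. If $dF(o')\neq0$, then $F=(z,\,w^4-6a(z)w^2+8b(z)w)$ in suitable
coordinates, and the critical points $w_i$ and critical values $v_i$ of this quartic
satisfy
$$v_1-v_2=w_3(w_1-w_2)^3.$$
It follows that $T(B)$ depends only on $q=\ord b$ and $r=\ord(a^3-b^2)$. Two germs with
the same $q$ and $r$ are then joined by a straight line of germs. If $dF(o')=0$, one
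comparison of orders in the equation $J=0$ gives the listed equations up to unit factors.
Beyond the Weierstrass theorems and Puiseux expansions, we quote only two standard facts
on plane curves, (E1) and (E2) below.

Several ingredients are borrowed. The division into two cases, the reduction
(\ref{squares}), the definition of $n_1,n_2$ by odd exponents, and the use of $R$ in
Proposition \ref{distinct} follow \cite{K1}. Lemma \ref{poly} is a theorem of Levinson
\cite{L}. It and Proposition \ref{swallow} are proved by the usual vector field method
of singularity theory \cite{AGV}. The curves $a^3=b^2$ and $b=0$ are the caustic and the
Maxwell stratum of $w^4$, and the identity above is a factorwise form of the classical
formula for the discriminant of the critical values (compare \cite[Chapter 5]{LZ}). The
numbers $r$ and $q$ count the cusps and double folds studied by Gaffney and Mond
\cite{GM}. Puiseux expansions of critical values are used in \cite{GH} to find $T(B)$
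for maps $(z,f)$ with $f$ irreducible of multiplicity at most four. The swallowtail
$F_{{\bf 4}_2,0,1}$ and the germs $({\bf 4}_8)$ are known from the classification of
simple map germs \cite{Ri}, \cite{RR}.

Section 1 contains the definitions and three short lemmas. In Section 2 we prove
Theorem \ref{main} and check that its lists have no unexpected repetitions.

\section{Definitions and auxiliary facts}

All power series are convergent, and $\ord 0=\infty$.

\subsection{Equisingular families of curves.}
Let $D$ be a disc. A reduced surface $\mathcal B\subset V\times D$ is an
{\it equisingular deformation} if its fibres over $D$ have a simultaneous embedded
resolution by blowups of sections, beginning with $\{o\}\times D$. Curve germs joined by
a chain of such deformations have the same {\it singularity type}. The following facts
are classical; see \cite{Z}, \cite{T} and \cite[Sections I.3 and II.2]{GLS}.
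\begin{itemize}
\item[(E1)] For a reduced plane curve germ, the following data determine one another:
the singularity type; the embedded topological type; the characteristic exponents of the
branches together with their pairwise intersection numbers.
\item[(E2)] Let $h(u,v,t)$ be holomorphic. If the germs at $o$ of the curves
$h(\cdot,\cdot,t)=0$ are reduced and all have the same singularity type, then $h=0$ is,
locally in $t$, an equisingular deformation. Locally in $t$, the fibres of any
equisingular deformation have a common Milnor ball, in which the deformation is
topologically trivial.
\end{itemize}

\begin{lem}\label{three}
Let $\prod_{i=1}^3(v-v_i(u))=0$ be a reduced curve germ, where the $v_i$ are Puiseux
series of order at least $1$. Its singularity type depends only on the three numbers
$\ord(v_i-v_j)$.
\end{lem}

\begin{proof}
A branch corresponds to a set of $k\leq3$ conjugate roots. If $k>1$, then $k$ is prime,
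so the branch has one characteristic exponent. This exponent has denominator $k$ and is
the order of the difference of any two of the $k$ roots. Hence the least common
denominator of our three numbers is $1$, $2$ or $3$ according as the number of branches
is $3$, $2$ or $1$. In the first case the numbers are the intersection numbers, and in
the last each of them is the characteristic exponent. In the second case they are
$e,e,e'$, where $2e$ is the intersection number and $e'$ is the characteristic exponent.
Now apply (E1).
\end{proof}

\subsection{Deformations of germs of covers.}

\begin{df}\label{def}
Let $\mathcal F(x,t)=(F_t(x),t)$ be a finite holomorphic map from a neighbourhood of
$\{o'\}\times D$ onto $V\times D$, with $\mathcal F^{-1}(o,t)=\{(o',t)\}$. It is a
{\it deformation} if its reduced branch surface is an equisingular deformation.
{\it Deformation equivalence} is the equivalence relation generated by being members
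$F_t$ of one deformation.
\end{df}

A common Milnor ball is also required in \cite{K1}; by (E2), this gives the same relation.
Equivalent germs are deformation equivalent, since any change of coordinates can be joined
to the identity.

We call a four-sheeted germ {\it simply branched} if a general point of each branch of
$B$ has exactly three preimages.

\begin{lem}\label{simple}
{\rm(i)} A simply branched germ has $G_F=\mathbb S_4$.

{\rm(ii)} Let $F_t$ be a holomorphic family of simply branched four-sheeted germs over a
connected open subset of $\mathbb C$. If $T(B_t)$ is constant, then all the $F_t$ are
deformation equivalent.
\end{lem}

\begin{proof}
(i) The group $\pi_1(V\setminus B)$ is generated by meridians, and a transitive group
generated by transpositions is the whole symmetric group.

(ii) Near $(o',t_0)$ the map $\mathcal F=(F_t,t)$ is finite and flat of degree four. Its
discriminant $h(u,v,t)$, the determinant of the trace form, vanishes exactly on the branch
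surface. Since each $F_t$ has degree four at $o'$, the point $(o',t)$ is the whole fibre
over $(o,t)$. So $h(\cdot,\cdot,t)$ is the discriminant of the germ $F_t$, and it is
reduced because $F_t$ is simply branched. By (E2), $\mathcal F$ is a deformation near
$t_0$. The claim follows by connectedness.
\end{proof}

\subsection{A polynomial normal form.}

\begin{lem}\label{poly}
If $f(z,w)$ is holomorphic and $\ord f(0,w)=d\geq2$, then there are local coordinates
$(z,W)$ in which $f=W^d+\sum_{i=0}^{d-2}\lambda_i(z)W^i$, with $\lambda_i(0)=0$.
\end{lem}

\begin{proof}
We may assume that $f(0,w)=w^d$. Put
$\Phi(z,w,\lambda)=f(z,w)+\sum_{i=0}^{d-2}\lambda_iw^i$. Weierstrass division by $\Phi_w$
gives $\Phi_z=\xi\Phi_w+\sum_{i=0}^{d-2}g_i(z,\lambda)w^i$. Thus $\Phi$ is constant along
the field $\partial_z-\xi\partial_w-\sum g_i\partial_{\lambda_i}$. In time $-z$ its flow
takes $(z,w,0)$ to a point $(0,W(z,w),\lambda(z))$. The last entry is independent of $w$
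because the $g_i$ are. Then $W(0,w)=w$, $\lambda(0)=0$ and $f(z,w)=\Phi(0,W,\lambda(z))$.
\end{proof}

\section{Proof of Theorem \ref{main}}

Let $F$ be a four-sheeted germ. There are two cases:
$({\rm I})$ $dF(o')\neq0$, and $({\rm II})$ $dF(o')=0$.

\subsection{Case $({\rm I})$.}
We can choose coordinates with $u=z$, and then $\ord v(0,w)=4$. Applying Lemma \ref{poly}
and subtracting $\lambda_0(u)$ from $v$, we obtain
\begin{equation}\label{nf}
u=z,\qquad v=f(z,w)=w^4-6a(z)w^2+8b(z)w,\qquad a(0)=b(0)=0.
\end{equation}
If $a=b=0$, this is $F_{{\bf 1}_1}$. We exclude this germ for the rest of the subsection
and put
$$q=\ord b,\qquad r=\ord(a^3-b^2).$$
At most one of these numbers is infinite. If $r\neq2q$, then $3\ord a=\min(r,2q)$. Hence
\begin{equation}\label{pairs}
r<2q\ \text{ and }\ 3\mid r,\qquad\text{or}\qquad r=2q,\qquad\text{or}\qquad
r>2q\ \text{ and }\ 3\mid q.
\end{equation}

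\begin{prop}\label{type}
Put $e=\frac23\min(2q,r)$ and $e'=q+\frac32r-2e$. Then
$$T(B)=\begin{cases}
A_{2e-1}&\text{if } e'=\infty,\\
T_{3,2e'-1,2e}&\text{if } e'<\infty \text{ and } e\in\mathbb Z,\\
T[v^3-u^{4q}]&\text{if } e\notin\mathbb Z.
\end{cases}$$
If $q$ and $r$ are finite, then $F$ is simply branched.
\end{prop}

\begin{proof}
Let $w_1,w_2,w_3$ be the Puiseux roots of $f_w=4(w^3-3aw+2b)$. Then
$$w_1+w_2+w_3=0,\qquad w_1w_2w_3=-2b,\qquad \prod_{i<j}(w_i-w_j)^2=108(a^3-b^2).$$
The curve $B$ is the zero set of $\prod(v-v_i(u))$, where the series
$v_i=f(z,w_i)=6bw_i-3aw_i^2$ have order greater than $1$. For $\{i,j,k\}=\{1,2,3\}$ put
$\delta=(w_i-w_j)/2$. The substitution $w=x-w_k/2$ gives
\begin{equation}\label{key}
v_i-v_j=\int_{w_j}^{w_i}f_w\,dw
=\int_{-\delta}^{\delta}4(x^2-\delta^2)\bigl(x-\tfrac32w_k\bigr)\,dx=w_k(w_i-w_j)^3.
\end{equation}

Any two of the six linear forms $w_1,w_2,w_3,w_1-w_2,w_1-w_3,w_2-w_3$ are independent on
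the plane $w_1+w_2+w_3=0$, so they span the other four. Therefore, if $\mu$ is the least
order of these six series, at most one of them has order greater than $\mu$. It follows
that $\mu=\min(q/3,r/6)=e/4$. By (\ref{key}), two of the numbers $\ord(v_i-v_j)$ equal $e$,
the third is at least $e$, and their sum is $q+\frac32r$. So they are $e,e,e'$.

If $e'=\infty$, then, say, $v_1=v_2\neq v_3$. Conjugation fixes both the double root and
the simple root, so $B$ consists of two smooth branches with intersection number $e$.

If $e'<\infty$, the three critical values are distinct, so $F$ is simply branched. By
Lemma \ref{three} it remains to exhibit a curve with the same three numbers. For
$e\in\mathbb Z$ take $v(v^2-u^{2e})=0$ if $e'=e$, and $v((v-u^e)^2-u^{2e'})=0$ if $e'>e$.
For $e\notin\mathbb Z$, (\ref{pairs}) forces $r=2q$, hence $e=e'=4q/3$; take $v^3=u^{4q}$.
\end{proof}

\begin{prop}\label{line}
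Two germs {\rm(\ref{nf})} with the same pair $(q,r)$ are deformation equivalent. They are
equivalent if $q$ or $r$ is infinite.
\end{prop}

\begin{proof}
We may reparametrize $z$ and $u$ simultaneously, and we may change the sign of $b$ by
$w\mapsto-w$. If $q=\infty$, this brings $(a,b)$ to $(z^{r/3},0)$. If $r>2q$, write $q=3m$.
We can then arrange that $a=z^{2m}$ and $b=z^{3m}+\cdots$. From
$a^3-b^2=(z^{3m}-b)(z^{3m}+b)$ we get $\ord(b-z^{3m})=r-q$. In particular,
$(a,b)=(z^{2m},z^{3m})$ if $r=\infty$. This proves the second assertion.

Let $q$ and $r$ be finite. After the normalization just made, both pairs $(a,b)$ lie in the
affine space
$$L=\begin{cases}
\{\ord a\geq r/3,\ \ \ord b\geq q\}&\text{if } r\leq2q,\\
\{a=z^{2m},\ \ \ord(b-z^{3m})\geq r-q\}&\text{if } r>2q=6m.
\end{cases}$$
Everywhere on $L$ we have $\ord b\geq q$ and $\ord(a^3-b^2)\geq r$. On the complex line
through our two pairs, the coefficient of $z^q$ in $b$ and that of $z^r$ in $a^3-b^2$ are
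polynomials which do not vanish at either pair. Remove their finitely many zeros. What is
left is connected, and $(q,r)$ is constant on it. Proposition \ref{type} and
Lemma \ref{simple}(ii) finish the proof.
\end{proof}

We now compute $(q,r)$ for the listed germs. In $({\bf 4}_2)$ we have $a=0$ and
$2b=z^{3n+\beta}$. The other germs with $u=z$ have the form $v=w^4-\frac43sw^3+2pw^2$,
where $s,p$ are functions of $z$, so that $v_w=4w(w^2-sw+p)$. The shift $w\mapsto w+s/3$
brings them to the form (\ref{nf}), up to a summand depending only on $u$, with
$$54b=s(9p-2s^2),\qquad 108(a^3-b^2)=p^2(s^2-4p).$$
Leading terms cancel in only three places: $s^2-4p=4z^{2m+2n+1}$ in $({\bf 4}_3)$,
$s^2-4p=4z^{2m+2k}$ in $({\bf 4}_5)$, and $9p-2s^2=2z^{2m+n}(3-z^n)$ in $({\bf 4}_6)$.
This gives the following table.
{\footnotesize
$$\renewcommand{\arraystretch}{1.3}\setlength{\arraycolsep}{4pt}
\begin{array}{c|c|c|c|c|c|c}
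 & s & p & q & r & e & e'\\ \hline
{\bf 3}_1 & 0 & -z^n & \infty & 3n & 2n & \infty\\
{\bf 4}_4 & -9z^{m+n+1} & -z^{2m+1} & 3m+n+2 & 6m+3 & 4m+2 & 4m+n+\frac52\\
{\bf 4}_6 & z^m(3+z^n) & 2z^{2m}(1+z^n) & 3m+n & 6m & 4m & 4m+n\\ \hline
{\bf 4}_2 & & & 3n+\beta & 2q & 4q/3 & 4q/3\\
{\bf 4}_7 & 4z^m & 3z^{2m} & 3m & 6m & 4m & 4m\\ \hline
{\bf 4}_1 & -\frac34z^n & 0 & 3n & \infty & 4n & \infty\\
{\bf 4}_3 & 2z^m & z^{2m}(1-z^{2n+1}) & 3m & 6m+2n+1 & 4m & 4m+3n+\frac32\\
{\bf 4}_5 & 2z^m(1+2z^k) & z^{2m}(1+4z^k+3z^{2k}) & 3m & 6m+2k & 4m & 4m+3k
\end{array}$$}

The three blocks correspond to the three alternatives in (\ref{pairs}), and each pair
allowed by (\ref{pairs}) appears exactly once. So Proposition \ref{line} gives the
classification in Case (I). Proposition \ref{type}, applied to the last two columns, gives
the types $T(B)$ stated in the theorem.

\begin{rem}\label{misprints}
Without the value $m=0$ in $({\bf 4}_4)$, the germs with $r=3$ and $q$ finite would be
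missed: their types $T_{3,2n+4,4}$ occur nowhere else in the lists. With $s=z^m(1+3z^n)$
in $({\bf 4}_6)$ no leading terms would cancel. That germ has $(q,r)=(3m,6m)$, so it is
deformation equivalent to $F_{{\bf 4}_7,m}$.
\end{rem}

\begin{prop}\label{swallow}
All germs {\rm(\ref{nf})} with $q=1$ are equivalent.
\end{prop}

\begin{proof}
Taking $8b$ as the coordinate $z$, we can write such a germ as the member $F_1$ of a family
$F_t=(z,f)$ with $f=w^4+tzc(z)w^2+zw$, $t\in\mathbb C$. Since $F_0$ does not depend on $c$,
it suffices to show that the equivalence class of $F_t$ is constant near each $t_0$.

Near $(0,0,t_0)$ the equation $f_w=4w^3+z(1+2tcw)=0$ defines a smooth surface $S$ with
coordinates $w,t$. On $S$ we have $z=-4w^3+\cdots$, $f=-3w^4+\cdots$ and $f_z=w+\cdots$,
where the dots are higher powers of $w$. So $1$, $f/z$, $ff_z/z$ equal $1,w,w^2$ up to
units. By the preparation theorem they generate the local ring of $S$ as a module over
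$\mathbb C\{z,t-t_0\}$. Expanding $cw^2$ in these generators and multiplying by $z$, we get
$$\partial f/\partial t=g_1z+g_2f+g_3ff_z+\xi f_w,\qquad g_i=g_i(z,t),\quad \xi=\xi(z,w,t).$$
This says that the map $(F_t,t)$ sends the field $\partial_t-g_3f\partial_z-\xi\partial_w$
to the field $\partial_t-g_3v\partial_u+(g_1u+g_2v)\partial_v$. The flow of the second
field preserves the $t$-axis. Hence the flow of the first preserves its preimage, which is
again the $t$-axis. The two flows give the required changes of coordinates.
\end{proof}

\subsection{Case $({\rm II})$.}
Let $\mathfrak m=(z,w)$, and put $z^\infty=w^\infty=0$.

\begin{prop}\label{units}
In Case {\rm(II)} there are coordinates in which
\begin{equation}\label{nf2}
u=\varepsilon_1z^2+\varepsilon_2w^{N_1},\qquad v=\varepsilon_3w^2+\varepsilon_4z^{N_2}.
\end{equation}
Here the $\varepsilon_i(z,w)$ are units, $\varepsilon_1(o')=\varepsilon_3(o')=1$, and each
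$N_i\geq3$ is odd or infinite.
\end{prop}

\begin{proof}
The curves $u=0$ and $v=0$ in $U$ have multiplicities at least two and intersection number
four. So the quadratic parts of $u$ and $v$ are coprime. They define a double cover
$\mathbb P^1\to\mathbb P^1$, which is $(z^2:w^2)$ in suitable linear coordinates. Thus
\begin{equation}\label{squares}
u\equiv z^2,\qquad v\equiv w^2,\qquad J\equiv4zw\pmod{\mathfrak m^3}.
\end{equation}
Hence $R$ is a node. After a change of coordinates tangent to the identity, its branches
are $R_1=\{z=0\}$ and $R_2=\{w=0\}$.

On $R_1$ we have $v=\tau^2$ for a local parameter $\tau$. The part of $u|_{R_1}$ that is
even in $\tau$ equals $\varphi(v)$, with $\ord\varphi\geq2$. Define $\psi(u)$ from
$v|_{R_2}$ in the same way, and replace $(u,v)$ by $(u-\varphi(v),v-\psi(u))$. This
preserves (\ref{squares}), and now $N_1=\ord u(0,w)$ and $N_2=\ord v(z,0)$ are odd or
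infinite.

On the line $z=0$ we have $u_zv_w=u_wv_z$, where $\ord v_w=1$, $\ord v_z\geq2$ and
$\ord u_w=N_1-1$. Therefore $\ord u_z(0,w)\geq N_1$. The expansion
$u=u(0,w)+zu_z(0,w)+\varepsilon_1z^2$ now gives the first formula in (\ref{nf2}). The
second follows by symmetry.
\end{proof}

\begin{prop}\label{corank2}
If $N_1=2n_1+1$ and $N_2=2n_2+1$ are finite, then any germ {\rm(\ref{nf2})} is simply
branched, has $T(B)=T_{4,2n_1,2n_2}$, and is deformation equivalent to
$F_{{\bf 4}_8,n_1,n_2}$. Otherwise it is equivalent to $F_{{\bf 2}_1}$ or to some
$F_{{\bf 3}_2,n}$.
\end{prop}

\begin{proof}
Let $N_1,N_2$ be finite. For any choice of the units, (\ref{squares}) holds. So $R$ is a
node whose branches $R_1,R_2$ are tangent to $z=0$ and $w=0$ respectively. By (\ref{nf2}),
$J(0,w)$ is divisible by $w^{N_1+1}$. The line $z=0$ is transversal to $R_2$, so $z$
vanishes on $R_1$ to order at least $N_1$. Hence $u$ and $v$ have orders $N_1$ and $2$ on
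$R_1$. As $N_1$ is odd, $F$ maps $R_1$ injectively onto a branch of type $A_{2n_1}$ tangent
to $u=0$. Likewise it maps $R_2$ injectively onto a branch of type $A_{2n_2}$ tangent to
$v=0$. So $F$ is simply branched and $T(B)=T_{4,2n_1,2n_2}$.

Now replace each $\varepsilon_i$ by $\exp(t\log\varepsilon_i)$, where
$\log\varepsilon_1$ and $\log\varepsilon_3$ vanish at $o'$. Lemma \ref{simple}(ii) applies
to this family, whose member at $t=0$ is $F_{{\bf 4}_8,n_1,n_2}$.

In the remaining case we may assume by symmetry that $N_1=\infty$. Taking
$z\sqrt{\varepsilon_1}$ as the new $z$ and using Lemma \ref{poly} with $d=2$, we get
$F=(z^2,\,w^2+g(z))$ with $\ord g\geq2$. The even part of $g$ is a function of $u$, and we
subtract it from $v$. If now $g=0$, then $F=F_{{\bf 2}_1}$. If not, then
$g=-(z\rho(z^2))^{2n+1}$ with $\rho(0)\neq0$ and $n\geq1$. Replacing $z$ by $z\rho(z^2)$
and $u$ by $u\rho(u)^2$ gives $F_{{\bf 3}_2,n}$.
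\end{proof}

\subsection{End of the proof.}
The branch curves of $F_{{\bf 1}_1}$, $F_{{\bf 2}_1}$ and $F_{{\bf 3}_2,n}$ are $v=0$,
$uv=0$ and $u(v^2-u^{2n+1})=0$. All the other types $T(B)$ were found above.

The germs of the second list are simply branched, so $G_F=\mathbb S_4$ by
Lemma \ref{simple}(i). The germs $F_{{\bf 1}_1}$ and $F_{{\bf 2}_1}$ are quotient maps by
$\mathbb Z_4$ and $Kl_4$. For $F_{{\bf 4}_1,n}$, meridians of the two branches act as a
$3$-cycle and a transposition, and a transitive group containing both is $\mathbb S_4$.

The germs $F_{{\bf 3}_1,n}$ and $F_{{\bf 3}_2,n}$ are invariant under $w\mapsto-w$. So
$G_F$ lies in the centralizer $\mathbb D_4$ of a product of two disjoint transpositions.
A general point of $F(\{w=0\})$ has three preimages, so $G_F$ contains a transposition.
Being transitive, it then has order at least $8$, and $G_F=\mathbb D_4$.

Finally, a germ deformation equivalent to $F_{{\bf 4}_2,0,1}$ has an irreducible branch
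curve of type $T[v^3-u^4]$. In Case (II) the branch curve is reducible, so the germ has the
form (\ref{nf}), and $q=1$ by Proposition \ref{type}. Proposition \ref{swallow} gives the
last assertion of Theorem \ref{main}. \qed

\subsection{On repetitions in the lists.}
The following complement is also observed in \cite{K1}. Together with the table, it shows
that $(q,r)$ is a complete deformation invariant in Case (I).

\begin{prop}\label{distinct}
Apart from the symmetry $n_1\leftrightarrow n_2$ in $({\bf 4}_8)$, no two germs listed in
Theorem {\rm\ref{main}} are deformation equivalent.
\end{prop}

\begin{proof}
Let $\mathcal F$ be a deformation with branch surface $\mathcal B$. A topological
trivialization given by (E2) lifts to the unbranched part of $\mathcal F$. The lift extends
over $\mathcal B$, because the points of $\mathcal F^{-1}(y)$ correspond to the components
of $\mathcal F^{-1}(N\setminus\mathcal B)$ for small connected neighbourhoods $N$ of $y$.
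So deformation equivalent germs are topologically equivalent. They therefore have the same
$T(B)$ and $G_F$. They also have the same $T(R_{\rm red})$, since $R_{\rm red}$ is the set
where the map is not locally injective.

By inspection, $T(B)$ and $G_F$ separate all the listed germs except $F_{{\bf 4}_5,k,m}$
and $F_{{\bf 4}_6,3k,m}$. For the first of these, the branches of $R$ are $w=0$,
$w=z^m(1+z^k)$ and $w=z^m(1+3z^k)$, with intersection numbers $m,m,m+k$. For the second
they are $w=0$, $w=2z^m$ and $w=z^m(1+z^{3k})$, with intersection numbers $m,m,m$.
\end{proof}

\end{document}
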